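\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{How many real roots can a sum of sparse squares have?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Descartes' rule of signs, a real polynomial has fewer positive roots than terms. Does this remain true, up to a constant factor, for a weighted sum of squares, if we count only the terms of the polynomials being squared? Dutta's SOS-$\tau$-conjecture asserts that it does, and this would imply $\mathsf{VP}\neq\mathsf{VNP}$. Here we disprove the conjecture. We detect roots by a standard principle, a form of which Joshi and Shiu used to classify small multistationary reaction networks: terms that alternate in sign along a Newton polytope force positive roots, whatever other terms are present. We first create too many such terms by an elementary construction from point--line incidences. We then show that the conjecture fails by a power: $s$ terms can produce $s^{1+\ep}$ positive roots, for an absolute $\ep>0$. The same is true for a product of sparse polynomials plus a constant.
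\end{abstract}

\section{Introduction}

The number of positive roots of a real polynomial is controlled by its number of terms, regardless of its degree. Far less is understood about polynomials that are built from sparse ones by a short formula, and the following basic question has been open:

\begin{question}\label{q:main}
Is the number of real roots of a nonzero polynomial $c_1f_1^2+\dots+c_kf_k^2$, where $c_i\in\R$ and $f_i\in\R[x]$, at most a constant times the total number of terms of $f_1,\dots,f_k$?
\end{question}

\noindent
Expanding the squares gives only a quadratic bound. Dutta conjectured that the answer is yes, and derived from this \emph{SOS-$\tau$-conjecture} both $\mathsf{VP}\neq\mathsf{VNP}$ and the existence of explicit rigid matrices~\cite{Dutta}. See~\cite{BBDM} for its place among the other $\tau$-conjectures.

We show that the answer to Question~\ref{q:main} is no. In informal terms, our results are these:
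{\em
\begin{enumerate}
\item The ratio of roots to terms in Question~\ref{q:main} is unbounded.
\item The polynomial $\sum_{j=0}^d(-1)^j3^{-j^2}x^j$ has $d$ positive roots, yet it is a weighted sum of squares of polynomials with $O(d^{1-\ep})$ terms in total, where $\ep=10^{-7}$.
\item A weighted sum of $k$ squares of polynomials with $t$ terms each can have $\Omega(kt\min\{k,t\}^{\ep})$ positive roots. So can a polynomial $f_1\cdots f_k+1$ in which each $f_i$ has $t$ terms.
\end{enumerate}
}
\noindent
The precise statements are Theorems~\ref{thm:geometric}, \ref{thm:power}, \ref{thm:uniform}, and~\ref{thm:product}.

Question~\ref{q:main} descends from Koiran's real $\tau$-conjecture, which asks for a bound polynomial in $kmt$ for a sum of $k$ products of $m$ polynomials with $t$ terms each~\cite{Koiran}. Grenet, Koiran, Portier, and Strozecki singled out the case $f_1\cdots f_m+1$, and recorded Chattopadhyay's question of whether $fg+1$ has $O(t)$ real roots~\cite{GKPS}. Upper bounds for restricted families appear there and in~\cite{KPT}. Briquel and B\"urgisser proved Koiran's conjecture for random coefficients~\cite{BB}, and Dutta noted that random polynomials satisfy his own~\cite{Dutta}. In the opposite direction, we are aware of no published family for which the number of roots grows faster than linearly in $kmt$.

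Our way of detecting roots has a parallel in chemical reaction network theory. Joshi and Shiu~\cite{JS} read the number of steady states of a small network from its Newton polytope together with the directions of its reactions. For one species, the network can have $T$ nondegenerate positive steady states exactly when some $T+1$ of its reactions, ordered by their reactants, point in alternating directions~\cite[Theorem~3.6]{JS}. The remaining reactions do no harm, because their rate constants can be made small. Similarly, we look for a long alternating part of a polynomial and make the rest negligible. The difficulty in our setting is that the coefficients of a product cannot be chosen independently, so some unwanted terms are necessarily large. What is new is that many products can be arranged to put all of their large unwanted terms on one small set of exponents. A single sparse polynomial then removes them all.

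Two other lines of work contribute. The first relates convex subsets of Minkowski sums to point--line incidences, and is due to Eisenbrand {\em et al.}~\cite{EPRS} and B\'ilka {\em et al.}~\cite{Bilka}. Koiran, Portier, Tavenas, and Thomass\'e used it to bound Newton polygons of sums of products from above~\cite{KPTT}; we use it for a lower bound. The second, which we need only for the power saving, is the non-rigidity of Walsh--Hadamard and Fourier matrices, due to Alman and Williams~\cite{AW} and Dvir and Liu~\cite{DL}. Remark~\ref{rmk:credit} says which steps are borrowed. We prove all the facts that we need from both areas.

The paper proceeds as follows. Section~\ref{sec:background} states the conjecture and the alternation criterion. Section~\ref{sec:geometric} disproves the conjecture, and Section~\ref{sec:power} shows that it fails by a power. Section~\ref{sec:applications} transfers these results to products and to reaction networks. We close in Section~\ref{sec:discussion} with the questions that remain.

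\section{Background}\label{sec:background}

This section fixes notation and describes how we will detect roots.

\subsection{Sums of sparse squares}

For $f\in\R[x]$, let $|f|$ denote the number of nonzero terms of $f$. We call $f$ {\em $t$-sparse} if $|f|\le t$.

\begin{definition}[\cite{DST}]
The {\em support-sum} $S(F)$ of $F\in\R[x]$ is the minimum of $|f_1|+\dots+|f_k|$ over all representations $F=c_1f_1^2+\dots+c_kf_k^2$ with $c_i\in\R$ and $f_i\in\R[x]$.
\end{definition}

\begin{conjecture}[SOS-$\tau$-conjecture~\cite{Dutta}]\label{conj}
There is a constant $c$ such that every nonzero $F\in\R[x]$ has at most $c\,S(F)$ distinct real roots.
\end{conjecture}

The identity $4fg=(f+g)^2-(f-g)^2$, applied also to $h=h\cdot1$, lets us work with products instead of squares:
\begin{align}\label{eq:products}
S\Big(h+\sum_i f_ig_i\Big)~\le~2\Big(|h|+1+\sum_i\big(|f_i|+|g_i|\big)\Big)~.
\end{align}

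We say that $F$ {\em changes sign $T$ times} if there are points $0<x_0<\dots<x_T$ with $F(x_{i-1})F(x_i)<0$ for $i=1,\dots,T$. Such a polynomial has at least $T$ distinct positive roots.

\subsection{Alternating terms on a Newton polygon}

Let $F=\sum_jc_j(q)x^j$, where each $c_j$ is a real Laurent polynomial in a parameter $q$. We picture a term $q^ix^j$ as the point $(j,i)$. For small $q>0$, the terms that matter are those on the lower boundary of the convex hull of these points. In this work that boundary is always inscribed in the parabola $i=j^2$.

\begin{definition}
We call $F$ {\em parabolic} if every term $q^ix^j$ of $F$ satisfies $i\ge j^2$. In this case $j$ is a {\em corner} of $F$ if the coefficient of $q^{j^2}x^j$ is nonzero. The {\em sign} of the corner is the sign of that coefficient.
\end{definition}

Corners of alternating sign play the role of the alternating subnetworks of~\cite{JS}. The following lemma is the corresponding form of their criterion, and its proof is the standard dominant-term argument.

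\begin{lemma}\label{lem:alternating}
If $F$ is parabolic and has corners $j_0<\dots<j_T$ of alternating signs, then $F$ changes sign $T$ times for every sufficiently small $q>0$.
\end{lemma}

\begin{proof}
Let $l$ be a corner. In $q^{l^2}F(q^{-2l})$, a term $q^ix^j$ contributes the power $q^{(i-j^2)+(j-l)^2}$. The exponent is positive unless $(j,i)=(l,l^2)$. So, for small $q$, the sign of $F(q^{-2l})$ is the sign of the corner $l$. The points $q^{-2l}$ increase with $l$.
\end{proof}

\begin{example}\label{ex:theta}
When all terms lie on the parabola, a fixed value of $q$ suffices (cf.~\cite{Hutchinson}). Let
\[
\Theta_d(x)~:=~\sum_{j=0}^d(-1)^j3^{-j^2}x^j~=~\sum_{j=0}^d(-1/3)^{j^2}x^j~.
\]
For $0\le l\le d$ we have $3^{-l^2}\Theta_d(9^l)=\sum_j(-1)^j3^{-(j-l)^2}$. This has sign $(-1)^l$, because $2\sum_{i\ge1}3^{-i^2}<1$. Hence $\Theta_d$ changes sign $d$ times, and so it has $d$ simple positive roots.
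\end{example}

\section{Sums of squares with superlinearly many roots}\label{sec:geometric}

This section answers Question~\ref{q:main}. An example shows the obstacle that we must overcome.

\begin{example}\label{ex:low}
Consider the product
\[
(-qx+q^{16}x^2)(-q^9x^3+q^{48}x^6)~=~q^{10}x^4-q^{25}x^5-q^{49}x^7+q^{64}x^8~.
\]
The last three terms lie on the parabola. The first lies below it, and outweighs the second at $x=q^{-10}$. Subtracting the first term leaves a parabolic polynomial with three corners.
\end{example}

Larger products can have many more terms on the parabola than their factors have terms. They also have many terms below it, and removing these one product at a time would cost more than we gain. We will therefore make the products share this cost.

\subsection{Main result}

\begin{theorem}[Unbounded ratio of roots to terms]\label{thm:geometric}
Let $D\ge16$ be an integer. For infinitely many $N$, there is a real polynomial $F=h+\sum_{i=1}^kf_ig_i$ that changes sign at least $N/2-1$ times and satisfies
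\[
|h|+\sum_{i=1}^k\big(|f_i|+|g_i|\big)~\le~\frac{10N}{D}~.
\]
Moreover, all $f_i(-x)$ and $g_i(-x)$ have nonnegative coefficients.
\end{theorem}

We prove Theorem~\ref{thm:geometric} in Section~\ref{sec:proof-geometric}.

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj} is false.
\end{corollary}

\begin{proof}
By~\eqref{eq:products}, the polynomials of Theorem~\ref{thm:geometric} have $S(F)\le20N/D+2$. Letting $N\to\infty$, we see that the constant in the conjecture is at least $D/40$, for every $D$.
\end{proof}

\begin{remark}
The last sentence of Theorem~\ref{thm:geometric} implies that no cancellation occurs within $\sum f_ig_i$. For such a sum, the number of vertices of the Newton polygon is at most the total number of terms of the factors (see~\cite[\S2]{KPTT}). The additional corners are exposed by the one sparse summand $h$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:geometric}}\label{sec:proof-geometric}

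We need one preliminary result, which supplies a product with many terms on the parabola. As in~\cite{Bilka}, it comes from a configuration of points and lines in general position.

\begin{lemma}\label{lem:incidence}
For every positive integer $D$ there are nonempty finite sets $A,C$ of positive integers and functions $u\colon A\to\Z$ and $v\colon C\to\Z$ such that at least $D(|A|+|C|)$ pairs $(a,c)\in A\times C$ satisfy $u(a)+v(c)=ac$.
\end{lemma}

\begin{proof}
Let $n=3D$. Take the $2n^3$ integer points of $[1,n]\times[1,2n^2]$ and the $n^3$ lines $y=\sigma x+\rho$ with integers $1\le\sigma\le n$ and $1\le\rho\le n^2$. Each line contains $n$ of the points, so there are $n^4=D(2n^3+n^3)$ incidences.

In the projective plane, choose a rational point $O$ that lies on none of these lines and on no line joining two of these points. Choose a rational line through $O$ that avoids the points and all pairwise intersections of the lines. Use rational coordinates in which this line is at infinity and $O$ is the vertical direction. Now the points have distinct abscissas, and the lines are nonvertical and have distinct slopes. After a translation and a shear, all abscissas and slopes are positive. After a scaling $(x,y)\mapsto(\nu x,\nu^2y)$, all coordinates, slopes, and intercepts are integers. Write the points as $(a,u(a))$ and the lines as $y=cx-v(c)$. An incidence is then an equality $u(a)+v(c)=ac$.
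\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Fix $A,C,u,v$ as in Lemma~\ref{lem:incidence}, and let $M:=\max(A\cup C)$. Call a pair $(a,c)$ {\em tight} if $u(a)+v(c)=ac$, and {\em low} if $u(a)+v(c)<ac$. Let $E$ and $B$ denote the sets of tight and low pairs.

\medskip\noindent
{\em Step 1: a family of products.} For integers $\mu\ge0$ and $\lambda,\lambda'\ge1$, define
\begin{align*}
f&:=\sum_{a\in A}q^{(\mu+\lambda a)^2+2\lambda\lambda'u(a)}\,(-x)^{\mu+\lambda a}~,&
g&:=\sum_{c\in C}q^{(\lambda'c)^2+2\mu\lambda'c+2\lambda\lambda'v(c)}\,(-x)^{\lambda'c}~.
\end{align*}
Write $e=e(a,c):=\mu+\lambda a+\lambda'c$. Expanding $e^2$ shows that the pair $(a,c)$ contributes to $fg$ the term
\begin{align}\label{eq:term}
(-1)^e\,q^{\,e^2+2\lambda\lambda'(u(a)+v(c)-ac)}\,x^e~.
\end{align}
So, whatever the triple $(\mu,\lambda,\lambda')$, tight pairs give terms on the parabola, and only low pairs give terms below it.

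\medskip\noindent
{\em Step 2: confining the low pairs.} For each low pair $\beta=(a_\beta,c_\beta)$, choose a prime $p_\beta>M$. Take these primes distinct and so large that $\sum_{\beta\in B}1/p_\beta\le1/D$. Set $P:=\prod_\beta p_\beta$ and $L:=M(M+2)P$, and let $N$ be a large multiple of $P$. Call a triple {\em admissible} if
\[
0\le\mu<N~,\qquad 1\le\lambda\le P~,\qquad MP<\lambda'\le MP+P~,
\]
and
\begin{align}\label{eq:congruence}
\mu+\lambda a_\beta+\lambda'c_\beta~\equiv~0\pmod{p_\beta}\qquad\text{for all }\beta\in B~.
\end{align}
For an admissible triple we have $0<\lambda a+\lambda'c\le L$ for all $(a,c)$. The map $(a,c)\mapsto e(a,c)$ is injective, because $\lambda'>M\lambda$. By~\eqref{eq:congruence}, it sends every low pair into the set
\[
U~:=~\{\,0\le j\le N+L~:~p_\beta\mid j\text{ for some }\beta\in B\,\}~,
\]
which does not depend on the triple. Note that $|U|\le(N+L)/D+|B|$. Since $D\ge16$, for large $N$ we have
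\begin{align}\label{eq:U}
|U|\le2N/D\qquad\text{and}\qquad L+|U|\le N/8~.
\end{align}

\medskip\noindent
{\em Step 3: spreading the tight pairs.} Choose an admissible triple uniformly at random, and fix a tight pair $(a,c)$. We claim that
\begin{align}\label{eq:uniform}
\Pr\big[e(a,c)=j\big]~=~1/N\qquad\text{for every integer }j\text{ with }L\le j<N~.
\end{align}
For each $(\lambda,\lambda')$, the congruences~\eqref{eq:congruence} confine $\mu$ to one residue class modulo $P$, and so leave $N/P$ choices. Hence $(\lambda,\lambda')$ is uniform modulo $P$. Also,
\[
e(a,c)~\equiv~\lambda(a-a_\beta)+\lambda'(c-c_\beta)\pmod{p_\beta}~.
\]
This linear form in $(\lambda,\lambda')$ is nonzero modulo $p_\beta$, because $(a,c)\ne\beta$ and $p_\beta>M$. By the Chinese remainder theorem, $e(a,c)$ is uniform modulo $P$, and its residue depends only on $(\lambda,\lambda')$. If this residue equals that of $j$, then exactly one of the $N/P$ choices of $\mu$ gives $e(a,c)=j$, since $0\le j-\lambda a-\lambda'c<N$. This proves~\eqref{eq:uniform}.

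Let $W$ be the set of integers in $[L,N)$ that are not in $U$. Say that a triple {\em covers} $j\in W$ if $j=e(a,c)$ for some tight pair. By~\eqref{eq:uniform} and injectivity, a random admissible triple covers on average $|E||Y|/N$ elements of any set $Y\subseteq W$. Thus, as long as at least $N/8$ elements of $W$ are uncovered, some admissible triple covers at least $|E|/8$ of them. Choosing such triples greedily, we stop after $k\le8N/|E|$ steps. By~\eqref{eq:U}, the set $X\subseteq W$ of covered exponents then has $|X|\ge3N/4$.

\medskip\noindent
{\em Step 4: removing the low terms.} Let $f_i,g_i$ be the polynomials of Step~1 for the $k$ chosen triples. Let $-h$ be the part of $\sum f_ig_i$ whose $x$-exponents lie in $U$, and put $F:=h+\sum f_ig_i$. No low pair contributes to $F$, so $F$ is parabolic by~\eqref{eq:term}. For $j\in X$, the coefficient of $q^{j^2}x^j$ in $F$ is $(-1)^j$ times a positive integer. So every $j\in X$ is a corner, of sign $(-1)^j$.

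At most $N/4$ integers in $[0,N)$ lie outside $X$. Hence $X$ contains at least $N/2-1$ pairs of consecutive integers, and the sequence of signs of the corners has at least $N/2-1$ alternations. Fix a small $q>0$. By Lemma~\ref{lem:alternating}, $F$ changes sign at least $N/2-1$ times. Finally, as a polynomial in $x$, $h$ has at most $|U|\le2N/D$ terms, and
\[
\sum_{i=1}^k\big(|f_i|+|g_i|\big)~\le~\frac{8N}{|E|}\big(|A|+|C|\big)~\le~\frac{8N}{D}~.\qedhere
\]
\end{proof}

\section{Sums of squares with polynomially more roots}\label{sec:power}

In the previous section, the ratio of roots to terms grows very slowly with $N$. One might therefore hope to repair Conjecture~\ref{conj} by allowing $S(F)^{1+o(1)}$ roots. Here we rule this out. We again place alternating terms on the parabola, but now the products are allowed to cancel one another. From now on, $\ep:=10^{-7}$; we have not tried to optimize this value.

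\subsection{Main results}

\begin{theorem}[Power saving]\label{thm:power}
There is an absolute constant $C_0$ such that, for all $d\ge1$ and all real $q\neq0$,
\[
S\Big(\sum_{j=0}^dq^{j^2}x^j\Big)~\le~C_0\,d^{1-\ep}~.
\]
In particular, $\Theta_d$ has $d$ positive roots and $S(\Theta_d)\le C_0\,d^{1-\ep}$.
\end{theorem}

The next result lets us prescribe both the number of squares and their sparsity. For use in Section~\ref{sec:applications}, we state it for a form in which all squares carry the same sign.

\begin{definition}
Let $\QQ(k,t)$ be the set of polynomials $\sum_{i=1}^k(h_i-\varphi_i^2)$ in which all $h_i,\varphi_i\in\R[x]$ are $t$-sparse (and possibly zero).
\end{definition}

\begin{theorem}[Prescribed number and sparsity of squares]\label{thm:uniform}
There is an absolute constant $c_0>0$ such that, whenever $\min\{k,t\}$ is sufficiently large, some $F\in\QQ(k,t)$ changes sign at least $c_0\,kt\min\{k,t\}^{\ep}$ times.
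\end{theorem}

Every member of $\QQ(k,t)$ is a weighted sum of $3k$ squares of $(t+1)$-sparse polynomials. So, with a smaller constant, the bound of Theorem~\ref{thm:uniform} also holds for weighted sums of $k$ squares of $t$-sparse polynomials.

Both theorems rest on a decomposition of Hankel matrices, that is, matrices whose $(a,c)$ entry depends only on $a+c$.

\begin{proposition}\label{prop:hankel}
There is an integer $b\ge4$, with $\log_2(2b)<2\cdot10^6$, that has the following property. Let $K\ge1$, and set
\[
n:=b^K~,\qquad k_K:=2^{K+2}n~,\qquad t_K:=\lceil4^{-K}n\rceil~.
\]
Then every real $n\times n$ Hankel matrix is a sum of $k_K$ matrices $yz^{T}$, where $y,z\in\R^n$ have at most $t_K$ nonzero entries each. Moreover, $k_Kt_K\le8\cdot2^{-K}n^2$.
\end{proposition}

\begin{remark}\label{rmk:credit}
Several steps below are adapted from earlier work. Discarding sets of atypical size is from~\cite{AW}, and amplifying a small decomposition by Kronecker powers follows Alman~\cite{Alman}. Dvir and Liu introduced the use of multiplicative symmetries of Fourier matrices and of diagonalization~\cite{DL}. They also record the observation of Babai and Kivva that their result covers Vandermonde matrices with geometric nodes. Their theorem, used in place of Proposition~\ref{prop:hankel}, would save a factor of $\exp((\log d)^c)$ in Theorem~\ref{thm:power}, although we have not seen this consequence noted. To save a power, we use just one Fourier matrix of fixed size and apply it digit by digit.
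\end{remark}

\subsection{Proof of Proposition~\ref{prop:hankel}}

Call a complex matrix {\em $(r,s)$-split} if it is the sum of a matrix of rank at most $r$ and a matrix with at most $s$ nonzero entries in each row. The product of an $(r,s)$-split matrix and an $(r',s')$-split matrix is $(r+r',ss')$-split, because
\[
(R+Y)(R'+Y')~=~\big(R(R'+Y')+YR'\big)+YY'~.
\]

\begin{lemma}\label{lem:fourier}
There is an odd $N$, with $7\le N<2^{1860000}$, such that the Fourier matrix $\Phi=(\omega^{yz})_{y,z\in\Z/N}$, where $\omega=e^{2\pi i/N}$, is $(2^{-11}N,\,2^{-11}N)$-split.
\end{lemma}

\begin{proof}
Let $\ell:=60000$ and $\theta:=e^{-\ell/5000}=e^{-12}$. We first consider matrices indexed by subsets $I,J\subseteq\{1,\dots,\ell\}$. Let $Z(I,J)$ be $1$ if $I\subseteq J$, and $0$ otherwise. By Hoeffding's inequality, at most $2\theta2^\ell$ subsets have a size that differs from $\ell/2$ by more than $\ell/100$. Move the corresponding rows and columns of $Z$ into the low-rank part. Every remaining nonzero entry has $I\subseteq J$ and $|J\setminus I|\le\ell/50$. So each row and each column retains at most
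\[
\sum_{i\le\ell/50}\binom{\ell}{i}~\le~2^{\ell H(1/50)}~\le~2^{\ell/6}
\]
nonzero entries, where $H$ is the binary entropy function. Thus $Z$ and $Z^T$ are $(4\theta2^\ell,2^{\ell/6})$-split. The Walsh--Hadamard matrix
\[
\mathsf W(I,J)~:=~(-1)^{|I\cap J|}~=~\sum_{I'\subseteq I\cap J}(-2)^{|I'|}
\]
is the product of $Z^T$, a diagonal matrix, and $Z$. Hence $\mathsf W$ is $(8\theta2^\ell,2^{\ell/3})$-split.

Next, choose distinct primes $p_1,\dots,p_\ell$ between $10^9$ and $2\cdot10^9$ (this interval contains more than $4\cdot10^7$ primes). Let $N:=p_1\cdots p_\ell$, so that $N<2^{31\ell}$. Let $\gamma_I\in\Z/N$ be congruent to $-1$ modulo $p_i$ for $i\in I$, and to $1$ modulo the other $p_i$. Then $\gamma_I\gamma_J=\gamma_{I\triangle J}$, so the $\gamma_I$ form a subgroup of order $2^\ell$ of the units. Let $y_1,\dots,y_G$ represent its cosets, and note that $2^\ell G\le N$.

The submatrix $\Phi^\times$ of $\Phi$ indexed by units is a $G\times G$ array of blocks $(\omega^{y_\alpha y_{\alpha'}\gamma_{I\triangle J}})_{I,J}$. The entries of each block depend only on $I\triangle J$. By Fourier expansion on $(\Z/2)^\ell$, each block equals $\mathsf W\Delta_{\alpha\alpha'}\mathsf W$ for a diagonal matrix $\Delta_{\alpha\alpha'}$. Therefore
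\[
\Phi^\times~=~(\mathrm{Id}_G\otimes\mathsf W)\;\Delta\;(\mathrm{Id}_G\otimes\mathsf W)~,
\]
where $\Delta=(\Delta_{\alpha\alpha'})$ has at most $G$ nonzero entries in each row. The outer factors are $(8\theta N,2^{\ell/3})$-split. So $\Phi^\times$ is $(16\theta N,\,2^{-\ell/3}N)$-split.

Finally, there are at most $N\sum1/p_i\le6\cdot10^{-5}N$ non-units. Move their rows and columns into the low-rank part. The lemma follows, since $16e^{-12}+12\cdot10^{-5}<2^{-11}$ and $2^{-\ell/3}<2^{-11}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hankel}]
Take $N$ from Lemma~\ref{lem:fourier}, and let $b:=(N+1)/2$. Let $V$ consist of the columns $0,\dots,b-1$ of $\Phi$. Then $V=R+Y$, where $R$ has rank at most $2^{-10}b$ and $Y$ has at most $2^{-10}b$ nonzero entries in each row. Both matrices have only $b$ columns, so $b$ bounds their ranks and their numbers of entries per row.

Expand $V_K:=(R+Y)^{\otimes K}$ into $2^K$ Kronecker products. A product with at least $K/2$ factors $R$ has rank at most $2^{-5K}n$. Every other product has at least $K/2$ factors $Y$, and so has at most $2^{-5K}n$ nonzero entries in each row. Adding these up, we obtain $V_K=R_K+Y_K$, where $R_K$ has rank at most $16^{-K}n$ and $Y_K$ has at most $16^{-K}n$ nonzero entries in each row.

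Now let $\mathsf H=(\eta_{a+c})_{0\le a,c<n}$ be a real Hankel matrix. Write $a$ and $c$ in base $b$, with digits $a_i$ and $c_i$. The entry $\eta_{a+c}$ is a function of the vector $(a_i+c_i)_i$, whose coordinates lie in $\{0,\dots,N-1\}$. Expand this function in the characters of $(\Z/N)^K$:
\[
\eta_{a+c}~=~\sum_{\xi\in(\Z/N)^K}\delta_\xi\,\prod_i\omega^{\xi_ia_i}\prod_i\omega^{\xi_ic_i}~.
\]
With $\Gamma:=\mathrm{diag}(\delta_\xi)$, this says that
\[
\mathsf H~=~V_K^T\Gamma V_K~=~\big(R_K^T\Gamma V_K+Y_K^T\Gamma R_K\big)+Y_K^T\Gamma Y_K~.
\]
The matrix in parentheses is a sum of at most $2\cdot16^{-K}n$ matrices of rank one. Cut each of them into $4^K\times4^K$ blocks with sides of length at most $t_K$. This yields at most $2n$ complex matrices $yz^T$ of the required sparsity. The matrix $Y_K^T\Gamma Y_K$ is a sum of $N^K\le2^Kn$ such matrices, one for each row of $Y_K$. In all we have at most $2^{K+1}n$ summands.

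Since $\mathsf H$ is real, we may replace each summand $yz^T$ by its real part $(\mathrm{Re}\,y)(\mathrm{Re}\,z)^T-(\mathrm{Im}\,y)(\mathrm{Im}\,z)^T$. This doubles their number. The last claim holds because $n\ge4^K$, and hence $t_K\le2\cdot4^{-K}n$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:power} and~\ref{thm:uniform}}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $K\ge1$ be least such that $n=b^K$ satisfies $n^2>d$. Then $n^2\le b^2d$. Write each exponent as $j=a+nc$ with $0\le a,c<n$. The identity
\[
(a+nc)^2~=~(1-n)a^2+(n^2-n)c^2+n(a+c)^2
\]
shows that the matrix of coefficients $q^{j^2}$ is the Hankel matrix $(q^{n(a+c)^2})$, with its rows and columns rescaled. Decompose this Hankel matrix as $\sum_iy_iz_i^T$ by Proposition~\ref{prop:hankel}. Let $n':=\lfloor(d+1)/n\rfloor$, and define
\begin{align}\label{eq:fg}
f_i:=\sum_{0\le a<n}y_{i,a}\,q^{(1-n)a^2}x^a~,\qquad
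g_i:=\sum_{0\le c<n'}z_{i,c}\,q^{(n^2-n)c^2}x^{nc}~.
\end{align}
Then $\sum_if_ig_i=\sum_{j<nn'}q^{j^2}x^j$, and fewer than $n$ terms of our polynomial remain. By~\eqref{eq:products}, its support-sum is at most $2(n+2k_Kt_K)=O(2^{-K}n^2)$. Finally, $2^{-K}=(n^2)^{-1/(2\log_2b)}\le(n^2)^{-\ep}$. The statement about $\Theta_d$ is the case $q=-1/3$, by Example~\ref{ex:theta}.
\end{proof}

To reach arbitrary $k$ and $t$, we put copies of one polynomial at widely separated scales.

\begin{lemma}\label{lem:copies}
Suppose that some $F\in\QQ(k,t)$ changes sign $T$ times, and let $J\ge1$. Then each of $\QQ(Jk,t)$ and $\QQ(k,Jt)$ contains a polynomial that changes sign $JT$ times.
\end{lemma}

\begin{proof}
Write $F=\sum_i(h_i-\varphi_i^2)$, and let $\Lambda$ be a positive integer that exceeds the degrees of all $h_i$ and $\varphi_i$. For a large real number $\rho$ and $j=1,\dots,J$, let $w_j(x):=\rho^{-\Lambda j^2}x^{2\Lambda j}$. For a polynomial $p$, write $p^{(j)}(x):=p(\rho^{-j}x)$. Define
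\begin{align*}
F_1&:=\sum_{i,j}\Big(w_j^2h_i^{(j)}-\big(w_j\varphi_i^{(j)}\big)^2\Big)~\in~\QQ(Jk,t)~,\\
F_2&:=\sum_i\Big(\sum_jw_j^2h_i^{(j)}-\Big(\sum_jw_j\varphi_i^{(j)}\Big)^2\Big)~\in~\QQ(k,Jt)~.
\end{align*}
Fix $y>0$ and $l\in\{1,\dots,J\}$, and evaluate at $x=\rho^ly$. If $\deg p<\Lambda$ and $j\ne l$, then
\[
\frac{w_j\,p^{(j)}}{w_l}~=~O\big(\rho^{-\Lambda(j-l)^2+(\Lambda-1)|j-l|}\big)~\longrightarrow~0\qquad\text{as }\rho\to\infty~.
\]
This applies in particular to $p=1$. Hence $F_1/w_l^2$ and $F_2/w_l^2$, evaluated at $\rho^ly$, both tend to $F(y)$. Let $y_0<\dots<y_T$ witness the sign changes of $F$. For large $\rho$, both $F_1$ and $F_2$ alternate in sign on each of the $J$ sets $\rho^l\{y_0,\dots,y_T\}$, and these sets lie in disjoint intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $K\ge1$ be the largest integer with $4(2b)^K\le\min\{k,t\}$, and let $n=b^K$. Then $k_K\le k$ and $2t_K\le t$. Take $d=n^2-1$ and $q=-1/3$ in~\eqref{eq:fg}. Now $n'=n$, so
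\[
\Theta_d~=~\sum_{i=1}^{k_K}f_ig_i~=~h-\sum_{i=1}^{k_K}\Big(\frac{f_i-g_i}{\sqrt2}\Big)^2~,
\qquad\text{where}\quad h:=\frac12\sum_i\big(f_i^2+g_i^2\big)~.
\]
All exponents of $h$ have the form $j$ or $nj$ with $0\le j<2n$. Thus $|h|\le4n\le2k_Kt_K$, and $h$ is a sum of $k_K$ polynomials that are $2t_K$-sparse. It follows that $\Theta_d\in\QQ(k_K,2t_K)$.

Apply Lemma~\ref{lem:copies} twice, with $J=\lfloor k/k_K\rfloor$ and with $J=\lfloor t/(2t_K)\rfloor$. We obtain a member of $\QQ(k,t)$ whose number of sign changes is at least
\[
\frac{k}{2k_K}\cdot\frac{t}{4t_K}\cdot\frac{n^2}{2}~\ge~\frac{2^K}{128}\,kt~.
\]
By the choice of $K$, we have $2^{K+1}>(\min\{k,t\}/4)^{1/\log_2(2b)}$. This completes the proof, because $1/\log_2(2b)>\ep$.
\end{proof}

\section{Products plus a constant, and reaction networks}\label{sec:applications}

The polynomials of Section~\ref{sec:power} can be presented in other ways. We give two of them here.

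\subsection{Products plus a constant}

A nonzero product of $m$ polynomials that are $t$-sparse has at most $m(t-1)$ positive roots. The effect of adding a constant was asked about in~\cite{GKPS}. The next result shows that no bound of order $mt$ survives.

\begin{theorem}[Products plus a constant]\label{thm:product}
There is an absolute constant $c_1>0$ such that, whenever $\min\{m,t\}$ is sufficiently large, there are $t$-sparse $f_1,\dots,f_m\in\R[x]$ for which $f_1\cdots f_m+1$ is nonzero and has at least $c_1\,mt\min\{m,t\}^{\ep}$ distinct positive roots.
\end{theorem}

\begin{proof}
Let $k:=\lfloor m/3\rfloor$, and take $F=\sum_i(h_i-\varphi_i^2)\in\QQ(k,t-1)$ from Theorem~\ref{thm:uniform}. For each fixed $x$, as $z\to0$,
\[
1-\prod_{i=1}^k(1+z^2h_i)(1-z\varphi_i)(1+z\varphi_i)~=~-z^2F(x)+O(z^4)~.
\]
So, for small $z>0$, the left-hand side changes sign at least as often as $F$ does. Each of its $3k$ factors is $t$-sparse. Absorb the minus sign into one factor, and append $m-3k$ factors equal to $1$.
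\end{proof}

\subsection{Reaction networks}

Under mass-action kinetics, a one-species network needs at least $d+1$ reactions to have $d\ge2$ nondegenerate positive steady states~\cite[Theorem~3.6]{JS}. The equation $\dot x=x\Theta_d(x)$ comes from an alternating network of exactly this size. One layer of auxiliary species, acting back only in pairs, produces the same steady states with polynomially fewer reactions.

\begin{corollary}\label{cor:network}
For every $d\ge1$ there is a mass-action system with $O(d^{1-\ep})$ reactions and exactly $d$ positive steady states, all nondegenerate, in which every reaction has one of the forms
\[
jA\to jA+B~,\qquad B\to0~,\qquad A+B+B'\to2A+B+B'~,\qquad A+B+B'\to B+B'~.
\]
Here $A$ is one fixed species, and $B,B'$ are other species (possibly equal to each other).
\end{corollary}

\begin{proof}
Write $\Theta_d=\sum c_if_i^2$ with $\sum|f_i|=S(\Theta_d)$ and all $c_if_i\neq0$. Write $f_i=f_i^+-f_i^-$, where $f_i^\pm$ have nonnegative coefficients and no exponent in common. For each nonzero $f_i^\pm$, introduce a species $B_i^\pm$ with concentration $y_i^\pm$; otherwise set $y_i^\pm=0$. Let $x$ be the concentration of $A$. The system
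\[
\dot y_i^\pm=f_i^\pm(x)-y_i^\pm~,\qquad\dot x=x\sum_ic_i(y_i^+-y_i^-)^2
\]
is a mass-action system with one reaction of the listed forms for each monomial. There are at most $\sum(|f_i|+5)\le6S(\Theta_d)$ reactions, and there are no conservation laws. The positive steady states correspond to the positive roots of $\Theta_d$. At such a steady state, eliminating the $y_i^\pm$ shows that the Jacobian determinant is $\pm x\Theta_d'(x)$, which is nonzero. Now apply Theorem~\ref{thm:power}.
\end{proof}

\section{Discussion}\label{sec:discussion}

We set out to decide whether Descartes' bound extends, up to a constant factor, to sums of sparse squares (Question~\ref{q:main}). It does not, even if an extra factor of $S(F)^{o(1)}$ is allowed. In both of our constructions the roots come from alternating terms on a Newton polygon, as they do for one-species reaction networks. A sum of squares can have many more such terms than its description has.

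A large gap remains between our lower bound and the quadratic upper bound.

\begin{question}
What is the infimum of the exponents $\alpha$ such that every nonzero $F\in\R[x]$ has $O(S(F)^\alpha)$ distinct real roots?
\end{question}

\noindent
By Theorem~\ref{thm:power}, the answer lies between $1+10^{-7}$ and $2$. Dutta, Saxena, and Thierauf showed that an explicit family of degree $d$ with support-sum at least $d^{1/2+\gamma}$, for some $\gamma>0$, would already separate $\mathsf{VP}$ from $\mathsf{VNP}$~\cite{DST}. Our results do not exclude that approach. Likewise, for Koiran's conjecture they show only that the exponent of $kmt$ would have to exceed $1$.

Finally, the gain $\min\{k,t\}^\ep$ in Theorem~\ref{thm:uniform} requires both $k$ and $t$ to grow. For fixed $t$, the number of roots is linear in $k$ by Descartes' rule. For fixed $k$, we do not know what happens. In particular, Chattopadhyay's question~\cite{GKPS} is not settled here:

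\begin{question}
If $f$ and $g$ are $t$-sparse and $fg+1\ne0$, does $fg+1$ have $O(t)$ distinct real roots?
\end{question}

\noindent
In Section~\ref{sec:geometric}, the cost of removing the terms below the parabola is shared among many products. It would be interesting to know whether the parts of a single product can share it in the same way.

\end{document}
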